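\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.25cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathop{}\!\mathrm d}

\begin{document}
\title{Transverse instability and dimension breaking for\\
periodic gravity--capillary water waves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haragus, Truong and Wahl\'en proved that, in two open regions of the parameter
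plane, small periodic gravity--capillary waves on water of finite depth are
linearly unstable to transverse perturbations, and that doubly periodic waves
bifurcate from them. We give a short proof of their theorems. Both conclusions
follow once the Hessian of the action at the wave is known to have a negative
direction. We obtain such a direction by differentiating the wave twice along its
own translations and adding an explicit second harmonic. Only the leading term of
the wave enters. The argument needs neither spatial dynamics nor the higher terms
of the Stokes expansion. Its tools are the min--max principle, Schauder theory and
bifurcation from a simple eigenvalue.
\end{abstract}

\section{Introduction}

Let an inviscid fluid of constant density move irrotationally over a flat bottom,
subject to gravity and surface tension. We use a frame traveling at constant speed
in the $X$-direction, and units in which this speed and the undisturbed depth equal
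one. The fluid then fills the set $\{0<Y<1+\eta(X,z,t)\}$, and its velocity
potential $\phi$ solves
\begin{equation}\label{euler}
\begin{aligned}
&\Delta\phi=0 &&\text{for } 0<Y<1+\eta,\\
&\phi_Y=0 &&\text{on } Y=0,\\
&\phi_Y=\eta_t-\eta_X+\eta_X\phi_X+\eta_z\phi_z &&\text{on } Y=1+\eta,\\
&\phi_t-\phi_X+\tfrac12|\nabla\phi|^2+\alpha\eta-\beta\mathcal K=0 &&\text{on } Y=1+\eta.
\end{aligned}
\end{equation}
The constants $\alpha>0$ and $\beta>0$ measure gravity and surface tension, and
\[
\mathcal K=\bigg[\frac{\eta_X}{\sqrt{1+\eta_X^2+\eta_z^2}}\bigg]_X
+\bigg[\frac{\eta_z}{\sqrt{1+\eta_X^2+\eta_z^2}}\bigg]_z .
\]

A two-dimensional periodic wave is a solution that is periodic in $X$ and
independent of $z$ and $t$. Such waves bifurcate from the flat state at wavenumbers
which are roots of
\begin{equation}\label{disp}
\D(k)=\alpha+\beta k^2-k\coth k .
\end{equation}
Since $k\coth k=1+\sum_{j\ge1}2k^2/(k^2+j^2\pi^2)$, the function $\D$ is strictly
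convex in $k^2$. It equals $\alpha-1$ at $k=0$ and tends to $+\infty$ with $k$.
This gives two open sets of parameters.
\begin{enumerate}
\item In \emph{Region I}, where $0<\alpha<1$ and $\beta>0$, there is exactly one
positive root $k_*$, and it is simple.
\item In \emph{Region II}, where $\alpha>1$ and
$0<\beta<\beta(\alpha):=\max_{k>0}k^{-2}(k\coth k-\alpha)$, there are exactly two
positive roots $k_{*,1}<k_{*,2}$, both simple. They merge on the curve
$\Gamma=\{\beta=\beta(\alpha)\}$.
\end{enumerate}

Two questions about these waves concern us. A wave is \emph{transversely linearly
unstable} if the linearization of \eqref{euler} about it has a nonzero solution
that is bounded in $(X,z)$ and grows like $e^{\sigma t}$ with
$\operatorname{Re}\sigma>0$. It undergoes a \emph{dimension-breaking bifurcation}
if a curve of steady solutions, periodic in both $X$ and $z$, branches off from it.

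The instability is predicted by the Davey--Stewartson approximation \cite{AS,DR}.
For the Euler equations, both questions were first answered for solitary waves with
strong surface tension \cite{GHS01,GHS02,PS,RT11}; see \cite{GSW} for weak surface
tension. Haragus \cite{H15} treated periodic waves with $\alpha$ near $1$ and
$\beta>1/3$, and Haragus, Truong and Wahl\'en \cite{HTW} treated Regions I and II.
Theorems~\ref{thm-I} and~\ref{thm-II} below are the results of \cite{HTW}. The
proof given there regards \eqref{euler} as an evolution equation in $z$. It makes
three changes of variables to handle the boundary conditions, follows a sixfold
eigenvalue, and then applies a criterion of Godey \cite{Godey} and a Lyapunov
center theorem. The decisive sign is extracted from the third-order Stokes
expansion.

Related problems, which we do not address, are the Benjamin--Feir instability of
the same waves \cite{HM}, the transverse instability of pure gravity waves
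\cite{CNS,JRSY}, and the bifurcation of doubly periodic waves from the flat state
\cite{BBM,CN}.

Our proof is based on Luke's action $\A$ \cite{Luke}. The Hessian of $\A$ at a
small wave has at most three nonpositive eigenvalues, and symmetry makes two of
them zero. It is therefore enough to find one direction in which the Hessian is
negative. Translation invariance gives an exact formula, \eqref{key} below, for the
Hessian in a family of directions. This formula reduces the problem to showing that
$\A$ has a negative quartic term along one trial curve, which we are free to
choose. With the surface profile $s\cos x-\frac14s^2\cos2x$, the parameters
$\alpha$ and $\beta$ drop out, and the required inequality becomes
\[
4+5\coth k_*-10\coth^2k_*<0 .
\]

Several of the ingredients have precedents. The passage from a simple negative
eigenvalue to a growing mode by the implicit function theorem is due to Rousset and
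Tzvetkov \cite{RT10}; see also \cite{Godey}. Testing a second variation with
derivatives of the solution is a classical device, used for instance by Casten and
Holland \cite{CH}. Trial functions containing a second harmonic appear in the
variational theory of solitary waves \cite{GW}. For pure gravity waves, Kogelbauer
\cite{Kog} obtains a negative direction of a related Hessian by expanding the
bifurcating branch. Our contribution is to combine \eqref{key} with the trial curve
above, which makes such an expansion unnecessary.

For Region I the statement is as follows.

\begin{thm}[Region I]\label{thm-I}
Let $(\alpha,\beta)$ lie in Region I, and let $k_*$ be the positive root of $\D$.
There are $\eps_0\ge\eps_1>0$ with the following properties.
\begin{enumerate}[(i)]
\item (Existence) The equations \eqref{euler} have a smooth family of
two-dimensional periodic waves $(\eta_\eps,\phi_\eps)$, $|\eps|<\eps_0$, with
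$(\eta_0,\phi_0)=(0,0)$ and wavenumber $k_\eps=k_*+\OO(\eps^2)$.
\item (Transverse instability) If $0<|\eps|<\eps_1$, then $(\eta_\eps,\phi_\eps)$
is transversely linearly unstable. The growing solution can be taken
$2\pi/k_\eps$-periodic in $X$ and periodic in $z$.
\item (Dimension-breaking bifurcation) If $0<|\eps|<\eps_1$, there are
$\ell_\eps,\delta_\eps>0$ and a smooth family of steady solutions
$(\eta_\eps^\delta,\phi_\eps^\delta)$, $|\delta|<\delta_\eps$, which equals
$(\eta_\eps,\phi_\eps)$ at $\delta=0$. For $\delta\ne0$ these solutions are
three-dimensional and doubly periodic, with wavenumbers $k_\eps$ in $X$ and
$\ell_\eps+\OO(\delta^2)$ in $z$.
\end{enumerate}
\end{thm}

The value $\eps=0$ gives the flat state, which is not unstable; its exclusion from
(ii) and (iii) is left implicit in \cite{HTW}. The statement for Region II is
Theorem~\ref{thm-II}.

Section~\ref{s-prelim} sets up the problem and constructs the waves.
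Section~\ref{s-linear} analyzes the linearization, and Section~\ref{s-dyn} deduces
the instability and the bifurcation. Section~\ref{s-II} applies the same results in
Region II. Appendix~\ref{app-CR} states the bifurcation theorem that we use, and
Appendix~\ref{app-r} evaluates the action on the trial curve.

\section{Preliminaries}\label{s-prelim}

\subsection{Variational formulation}

Let $\T=\R/2\pi\mathbb Z$. Given wavenumbers $k,\ell>0$, we put
\[
x=kX,\qquad \theta=\ell z,\qquad Y=y(1+\eta),\qquad
\Phi(x,y,\theta,t)=\phi(X,Y,z,t),
\]
and take $U=(\eta,\Phi)$ as the unknown, with $(x,\theta)\in\T^2$ and $y\in[0,1]$.
We keep the symbols $\nabla\phi$, $\Delta\phi$, $\eta_X$ and so on as
abbreviations, with
\[
\partial_X=k\Big(\partial_x-\frac{y\eta_x}{1+\eta}\partial_y\Big),\qquad
\partial_Y=\frac1{1+\eta}\partial_y,\qquad
\partial_z=\ell\Big(\partial_\theta-\frac{y\eta_\theta}{1+\eta}\partial_y\Big).
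\]
A variation $V=(u,\Psi)$ of $U$ changes the potential at a fixed physical point by
\[
\psi=\Psi-y\phi_Yu .
\]
The system \eqref{euler} now reads
\begin{equation}\label{flat}
F(U,k,\ell)+BU_t=0,
\end{equation}
where $BV=(0,0,-u,\psi|_{y=1})$ and the components of $F$ are
\[
\begin{aligned}
F_1&=-(1+\eta)\Delta\phi, &
F_3&=(\phi_Y+\eta_X-\eta_X\phi_X-\eta_z\phi_z)|_{y=1},\\
F_2&=-\phi_Y|_{y=0},\qquad &
F_4&=\big(\tfrac12|\nabla\phi|^2-\phi_X\big)\big|_{y=1}+\alpha\eta-\beta\mathcal K .
\end{aligned}
\]
Fix $\gamma\in(0,1)$. On the set where $\eta>-1$, the map $F$ is smooth between the
real spaces
\[
\begin{aligned}
\X&=C^{3,\gamma}(\T^2)\times C^{3,\gamma}(\T^2\times[0,1]),\\
\Y&=C^{1,\gamma}(\T^2\times[0,1])\times C^{2,\gamma}(\T^2)\times
C^{2,\gamma}(\T^2)\times C^{1,\gamma}(\T^2).
\end{aligned}
\]
It commutes with horizontal translations, with the reflection
$\theta\mapsto-\theta$, and with the reflection $S$ that acts on $\X$ and $\Y$ by
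\[
(SU)(x)=(\eta,-\Phi)(-x),\qquad (Sf)(x)=(-f_1,-f_2,-f_3,f_4)(-x).
\]
A subscript $+$ marks the subspace fixed by both reflections, and a superscript $0$
marks the subspace of functions independent of $\theta$. On $\X^0$ the map $F$ does
not depend on $\ell$.

Write $\langle\,\cdot\,\rangle$ for the mean over $(x,\theta)\in\T^2$. The action is
\begin{equation}\label{action}
\A(U)=\Big\langle\int_0^1\big(\tfrac12|\nabla\phi|^2-\phi_X\big)(1+\eta)\dif y
+\frac\alpha2\eta^2+\beta\Big(\sqrt{1+\eta_X^2+\eta_z^2}-1\Big)\Big\rangle .
\end{equation}
It is a smooth function of $k$, $\ell$ and $U\in C^1\times C^1$ where $\eta>-1$,
and it is invariant under the symmetries above. Varying it in the physical domain
and using Green's formula gives, for $U\in\X$,
\begin{equation}\label{luke}
\dif\A[U]V=(F(U),V)_U,\qquad
(f,V)_U:=\Big\langle\int_0^1f_1\psi\dif y+f_2\psi|_{y=0}+f_3\psi|_{y=1}+f_4u\Big\rangle .
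\end{equation}

\begin{lem}\label{lem-basic}
Let $k,\ell>0$, and let $U\in\X^0_+$ solve $F(U,k,\ell)=0$.
\begin{enumerate}[(i)]
\item We have $(\dif F[U]V,W)_U=\dif^2\A[U](V,W)$ for $V,W\in\X$. In particular,
the left side is symmetric in $V$ and $W$.
\item The operator $\dif F[U]$ is Fredholm of index zero from $\X_+$ to $\Y_+$,
from $\X^0$ to $\Y^0$, and from $\X^0_+$ to $\Y^0_+$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), differentiate \eqref{luke} and use $F(U)=0$. For (ii), modify
$\dif F[U](u,\Psi)$ by adding $(1+\eta)\Psi$ to its first component and replacing
its last component by $u-\beta\dif\mathcal K[\eta]u$. The change involves at most
first derivatives of $(u,\Psi)$, so it is a compact operator from $\X$ to $\Y$. The
modified operator is triangular. Its last component is an elliptic equation for $u$
on $\T^2$. Once $u$ is known, the other three form the Neumann problem for
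$1-\Delta$ in the fluid domain, with unknown $\Psi$. Both problems are uniquely
solvable in $C^{3,\gamma}$ by Schauder theory \cite[Chapter~6]{GT}, so the modified
operator is invertible. Both operators commute with the reflections and with
translations in $\theta$, and hence the argument restricts to each of the three
subspaces.
\end{proof}

\subsection{Two-dimensional steady periodic waves}

For $k>0$ let
\[
E_k=\frac1k\Big(\cos x,\ \frac{\cosh ky}{\sinh k}\sin x\Big).
\]

\begin{prop}\label{prop-exist}
Let $k_*>0$ be a simple root of $\D$ with $\D(nk_*)\ne0$ for all integers $n\ge2$,
and put $U_1=E_{k_*}$. Then $F=0$ has a smooth curve of solutions
$(U_\eps,k_\eps)\in\X^0_+\times\R$, $|\eps|<\eps_0$, with
\[
U_\eps=\eps U_1+\OO(\eps^2),\qquad k_\eps=k_*+\OO(\eps^2).
\]
\end{prop}

\begin{proof}
We have $F(0,k)=0$ for all $k$, and on $\X^0$
\[
\dif F[0,k](u,\Psi)=\big(-k^2\Psi_{xx}-\Psi_{yy},\ -\Psi_y|_{y=0},\
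\Psi_y|_{y=1}+ku_x,\ \alpha u-\beta k^2u_{xx}-k\Psi_x|_{y=1}\big).
\]
For $u=\sum u_ne^{inx}$, the first three components vanish exactly when $\Psi$
differs by a constant from
\[
\Psi^u=-i\sum_{n\ne0}u_n\frac{\cosh nky}{\sinh nk}\,e^{inx},
\]
and then
\begin{equation}\label{symbol}
\dif F[0,k](u,\Psi^u)=\Big(0,\,0,\,0,\ \alpha u_0+\sum_{n\ne0}\D(nk)u_ne^{inx}\Big).
\end{equation}
Hence $U_1$ spans the kernel of $\dif F[0,k_*]$ in $\X^0_+$. By
Lemma~\ref{lem-basic}(i), the functional $(\,\cdot\,,U_1)_0$ vanishes on the range.
Differentiating $\dif F[0,k]E_k=(0,0,0,k^{-1}\D(k)\cos x)$ at $k_*$ and applying
this functional, we get
\[
(\partial_k\dif F[0,k_*]U_1,U_1)_0=\frac{\D'(k_*)}{2k_*^2}\ne0 .
\]
Theorem~\ref{thm-CR} therefore applies, with the shift $x\mapsto x+\pi$ as the
involution.
\end{proof}

In Region I there is no other positive root, so this proves
Theorem~\ref{thm-I}(i).

\section{Analysis of the linear operator}\label{s-linear}

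In this section and the next, $k_*>0$ is any simple root of $\D$ such that
\begin{equation}\label{hyp}
\D(nk_*)>0\qquad\text{for all integers } n\ge2,
\end{equation}
and $U_\eps=(\eta_\eps,\Phi_\eps)$ is the wave given by
Proposition~\ref{prop-exist}. Condition \eqref{hyp} holds in Region I, because $\D$
is positive beyond its largest root.

\subsection{The linear operator $\boldsymbol{L_\eps}$}

Let $L_\eps\colon\X^0\to\Y^0$ be the restriction of $\dif F[U_\eps,k_\eps,\ell]$.
We shall not need its coefficients. The wave is independent of $z$, so derivatives
in $z$ enter the linearization only through $\phi_{zz}$ and the second term of
$\mathcal K$. Thus, on $\X$,
\begin{equation}\label{split}
\dif F[U_\eps,k_\eps,\ell]=L_\eps-\ell^2M_\eps\partial_\theta^2,\qquad
M_\eps V=\Big((1+\eta_\eps)\psi,\ 0,\ 0,\ \frac{\beta u}{\sqrt{1+\eta_{\eps X}^2}}\Big),
\end{equation}
where $L_\eps$ and $M_\eps$ act in the variables $(x,y)$. Since
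$M_\eps\colon\X^0\to\Y^0$ is compact, $L_\eps+\ell^2M_\eps$ is Fredholm of index
zero for every $\ell$.

Abbreviate $(\,\cdot\,,\cdot\,)_{U_\eps}$ to $(\,\cdot\,,\cdot\,)$, and define
symmetric forms on $\X^0$ by
\begin{equation}\label{forms}
q_\eps(V,W)=(L_\eps V,W)=\dif^2\A[U_\eps](V,W),\qquad m_\eps(V,W)=(M_\eps V,W).
\end{equation}
We write $q_\eps(V)$ for $q_\eps(V,V)$, and similarly
\[
m_\eps(V)=\Big\langle\int_0^1(1+\eta_\eps)\psi^2\dif y
+\frac{\beta u^2}{\sqrt{1+\eta_{\eps X}^2}}\Big\rangle .
\]
The integrand of $\A$ is a smooth function of $y$, $k$, $\eta$, $\eta_x$, $\Phi_x$
and $\Phi_y$. Hence $q_\eps$ extends to a bounded form on
\[
\HH=H^1(\T)\times H^1(\T\times(0,1)),
\]
and $q_\eps-q_0=\OO(\eps)$ in norm. The form $m_\eps$ is an inner product
equivalent to that of $L^2\times L^2$, and $m_\eps-m_0=\OO(\eps)$ on that space.
Both forms are invariant under $S$. By density, the pairings in \eqref{forms}
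represent $q_\eps$ and $m_\eps$ for all $V\in\X^0$ and $W\in\HH$.

We consider the eigenvalue problem
\begin{equation}\label{evp}
q_\eps(V,W)=\lambda\,m_\eps(V,W)\qquad\text{for all } W\in\HH .
\end{equation}
Every solution $V\in\X^0$ of $(L_\eps+\ell^2M_\eps)V=0$ satisfies \eqref{evp} with
$\lambda=-\ell^2$.

\subsection{Spectral properties of $\boldsymbol{L_0}$}

Split $V=(u,\Psi^u)+(0,\Xi)$, with $k=k_*$ in the definition of $\Psi^u$. By
\eqref{symbol} the two parts are $q_0$-orthogonal, and
\[
q_0(V)=\alpha u_0^2+\sum_{n\ne0}\D(nk_*)|u_n|^2
+\Big\langle\int_0^1\big(k_*^2\Xi_x^2+\Xi_y^2\big)\dif y\Big\rangle .
\]
By \eqref{hyp}, there is $c>0$ with $\D(nk_*)\ge cn^2$ for $|n|\ge2$. So $q_0$ is
nonnegative, and its null space is spanned by $(0,1)$, $U_1$ and $U_{1x}$. Moreover
$q_0+m_0$ is coercive on $\HH$, since $u\mapsto\Psi^u$ is bounded from $H^1$ to
$H^1$.

For small $\eps$, the forms $q_\eps+m_\eps$ and $m_\eps$ therefore agree with
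$q_0+m_0$ and $m_0$ up to factors $1+\OO(\eps)$. As $\HH$ is compactly embedded in
$L^2\times L^2$, the problem \eqref{evp} has eigenvalues
$\lambda_1(\eps)\le\lambda_2(\eps)\le\cdots$, counted with multiplicity, and the
min--max principle shows that each is continuous at $\eps=0$. We have just seen
that $\lambda_3(0)=0<\lambda_4(0)$. Consequently,
\begin{equation}\label{gap}
\lambda_4(\eps)>0\qquad\text{for all small }\eps .
\end{equation}

\subsection{Main result}

\begin{thm}[Linear operator]\label{thm-lin}
There is $\eps_1>0$ such that, for $0<|\eps|<\eps_1$, one can find $\ell_\eps>0$
and $V_\eps=(u_\eps,\Psi_\eps)\in\X^0_+$ with $u_\eps\ne0$ and the following
properties.
\begin{enumerate}[(i)]
\item The kernel of $L_\eps+\ell_\eps^2M_\eps\colon\X^0\to\Y^0$ is spanned by
$V_\eps$, and its range does not contain $M_\eps V_\eps$.
\item For every other $\ell\ge0$, the operator $L_\eps+\ell^2M_\eps$ is injective
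on $\X^0_+$.
\end{enumerate}
\end{thm}

\begin{proof}
The main point is to show that $\lambda_1(\eps)<0$.

\medskip\noindent\textbf{A negative direction.}
Write $U=U_\eps$ and $\A^{(j)}=\dif^j\A[U_\eps]$, with $k=k_\eps$. Since $U$ is of
class $C^3$, its translates $U^a(x,y)=U(x+a,y)$ form a $C^2$ curve in
$C^1\times C^1$. They are all critical points of $\A$. Differentiating
$\dif\A[U^a]W=0$ once and twice at $a=0$ gives
\begin{equation}\label{transl}
\A^{(2)}(U_x,W)=0,\qquad \A^{(2)}(U_{xx},W)=-\A^{(3)}(U_x,U_x,W)
\end{equation}
for all $W\in C^1\times C^1$. By translation invariance, the number
$\dif^3\A[U^a](U^a_x,U^a_x,U^a_x)$ does not depend on $a$. Its derivative thus
vanishes:
\[
\A^{(4)}(U_x,U_x,U_x,U_x)+3\A^{(3)}(U_x,U_x,U_{xx})=0 .
\]
Combining this with the second identity in \eqref{transl}, we obtain
\begin{equation}\label{key}
q_\eps(U_{xx}+W)=\tfrac13\A^{(4)}(U_x,U_x,U_x,U_x)-2\A^{(3)}(U_x,U_x,W)+\A^{(2)}(W,W).
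\end{equation}
If $W=\OO(\eps^2)$, each term on the right is $\OO(\eps^4)$, and its leading part
depends on the wave only through $U_1$.

Let $\A_j=\dif^j\A[0]$, with $k=k_*$. Proposition~\ref{prop-r} provides an explicit
$U_2\in\X^0_+$, containing only the second harmonic in $x$, such that
\begin{equation}\label{r}
r:=\tfrac1{24}\A_4(U_1,U_1,U_1,U_1)+\tfrac12\A_3(U_1,U_1,U_2)+\tfrac12\A_2(U_2,U_2)<0 .
\end{equation}
Take $W=2\eps^2U_2$ in \eqref{key}, and insert $U_x=\eps U_{1x}+\OO(\eps^2)$ and
$\A^{(j)}=\A_j+\OO(\eps)$. The shift $x\mapsto x+\pi/2$ preserves each $\A_j$ and
sends $U_1$ to $U_{1x}$ and $U_2$ to $-U_2$. Therefore
\begin{equation}\label{neg}
q_\eps(U_{\eps xx}+2\eps^2U_2)=8r\eps^4+\OO(\eps^5)<0
\end{equation}
for all small $\eps\ne0$.

\medskip\noindent\textbf{Counting the eigenvalues.}
By \eqref{neg}, $\lambda_1(\eps)<0$. Two independent eigenvectors with eigenvalue
zero are known. One is $U_{\eps x}$, by \eqref{transl}. The other is $(0,1)$,
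because $\A$ is unchanged when a constant is added to $\Phi$. In view of
\eqref{gap}, we conclude that
\[
\lambda_1(\eps)<\lambda_2(\eps)=\lambda_3(\eps)=0<\lambda_4(\eps).
\]
Define $\ell_\eps>0$ by $\lambda_1(\eps)=-\ell_\eps^2$, and let $V_\eps\in\HH$ be a
corresponding eigenvector. For $0<\ell\ne\ell_\eps$, the number $-\ell^2$ is not an
eigenvalue. The eigenspace for $\ell=0$ is spanned by $U_{\eps x}$ and $(0,1)$, on
which $S=-\mathrm{Id}$. This proves (ii).

Since $\lambda_1(\eps)$ is simple, $SV_\eps=\pm V_\eps$. The test vector in
\eqref{neg} is fixed by $S$. With the minus sign it would be $m_\eps$-orthogonal to
$V_\eps$, contradicting $\lambda_2(\eps)=0$. So $SV_\eps=V_\eps$. Also
$u_\eps\ne0$, because $\A$ is convex in $\Phi$ and hence $q_\eps(V)\ge0$ whenever
$u=0$.

\medskip\noindent\textbf{Regularity of the eigenvector.}
The functional $(\,\cdot\,,V_\eps)$ on $\Y^0$ is nonzero. By \eqref{forms} and
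\eqref{evp}, it vanishes on the range of $L_\eps+\ell_\eps^2M_\eps$. This operator
has index zero, so it has a nontrivial kernel in $\X^0$. Every element of the
kernel solves \eqref{evp} with $\lambda=\lambda_1(\eps)$ and is therefore a
multiple of $V_\eps$. Hence $V_\eps$ lies in $\X^0_+$ and spans the kernel.
Finally, $(M_\eps V_\eps,V_\eps)=m_\eps(V_\eps)>0$, so $M_\eps V_\eps$ is not in
the range. This proves (i).
\end{proof}

\section{Transverse dynamics}\label{s-dyn}

Fix $\eps$ with $0<|\eps|<\eps_1$. The two proofs below use only
Lemma~\ref{lem-basic} and Theorem~\ref{thm-lin}, so they are valid for every simple
root satisfying \eqref{hyp}.

\subsection{Transverse linear instability}

By \eqref{flat} and \eqref{split}, the linearization of the Euler equations about
$U_\eps$ is
\begin{equation}\label{lin}
L_\eps V-M_\eps V_{zz}+B_\eps V_t=0,
\end{equation}
where $B_\eps\colon\X^0\to\Y^0$ is the bounded operator $B$ taken at $U_\eps$.

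\begin{proof}[Proof of Theorem~\ref{thm-I}(ii)]
Let $\Z$ be a closed complement of $\R V_\eps$ in $\X^0$. The smooth map
\[
\Z\times\R\times\R\to\Y^0,\qquad
(Z,\ell,\sigma)\mapsto(L_\eps+\ell^2M_\eps+\sigma B_\eps)(V_\eps+Z),
\]
vanishes at $(0,\ell_\eps,0)$. Its derivative there with respect to $(Z,\ell)$ is
\[
(\dot Z,\dot\ell)\mapsto(L_\eps+\ell_\eps^2M_\eps)\dot Z+2\ell_\eps\dot\ell\,M_\eps V_\eps .
\]
This is bijective by Theorem~\ref{thm-lin}(i), since $L_\eps+\ell_\eps^2M_\eps$ has
index zero. The implicit function theorem gives a zero
$(Z(\sigma),\ell(\sigma),\sigma)$ for each small real $\sigma$, with $\ell(\sigma)$
real and close to $\ell_\eps$. For $\sigma>0$, the function
\[
V=e^{\sigma t}\cos(\ell(\sigma)z)\,\big(V_\eps+Z(\sigma)\big)
\]
is a nonzero solution of \eqref{lin} with the required properties.
\end{proof}

This solution is of class $C^{3,\gamma}$ in $(x,y)$ and smooth in $z$, so it also
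has the Sobolev regularity required in \cite[Section~4.1]{HTW}.

\subsection{Dimension-breaking bifurcation}

\begin{proof}[Proof of Theorem~\ref{thm-I}(iii)]
We apply Theorem~\ref{thm-CR} at $\ell=\ell_\eps$ to
\[
G(V,\ell)=F(U_\eps+V,k_\eps,\ell)\in\Y_+,\qquad V\in\X_+ .
\]
We have $G(0,\ell)=0$ for all $\ell$. The derivative
$P=L_\eps-\ell_\eps^2M_\eps\partial_\theta^2$ is Fredholm of index zero by
Lemma~\ref{lem-basic}(ii).

Expand $V\in\X_+$ as $\sum_{j\ge0}V^j\cos j\theta$, with $V^j\in\X^0_+$. The $j$th
coefficient of $PV$ is $(L_\eps+j^2\ell_\eps^2M_\eps)V^j$. By
Theorem~\ref{thm-lin}, the kernel of $P$ is spanned by $V_\eps\cos\theta$. Next,
\[
\partial_\ell\dif G[0,\ell_\eps](V_\eps\cos\theta)=2\ell_\eps M_\eps V_\eps\cos\theta .
\]
This is not in the range of $P$, as one sees by comparing coefficients for $j=1$
and using Theorem~\ref{thm-lin}(i). With the shift $\theta\mapsto\theta+\pi$ as the
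involution, we obtain a smooth curve of steady solutions
\[
U_\eps^\delta=U_\eps+\delta V_\eps\cos\theta+\OO(\delta^2),\qquad
\ell=\ell_\eps+\OO(\delta^2).
\]
Since $u_\eps\ne0$ and $\eta_\eps=\eps k_*^{-1}\cos x+\OO(\eps^2)$, the surface has
minimal period $2\pi$ in both $x$ and $\theta$ for small $\delta\ne0$.
\end{proof}

\section{Parameter Region II}\label{s-II}

In Region II it remains only to check the hypotheses on the two roots. Here $\D$ is
negative on $(k_{*,1},k_{*,2})$ and positive on $(k_{*,2},\infty)$. Thus
\eqref{hyp} always holds for $k_{*,2}$, and it holds for $k_{*,1}$ exactly when
$2k_{*,1}>k_{*,2}$. If $k_{*,2}/k_{*,1}$ is not an integer, then
Proposition~\ref{prop-exist} applies to both roots. The two resulting families are
geometrically distinct, since their minimal periods are close to $2\pi/k_{*,1}$ and
$2\pi/k_{*,2}$.

For fixed $\alpha>1$, the value $\D(k)$ increases strictly with $\beta$. As $\beta$
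runs from $0$ to $\beta(\alpha)$, the interval $(k_{*,1},k_{*,2})$ therefore
shrinks, and $k_{*,2}/k_{*,1}$ decreases continuously and strictly from $+\infty$
to $1$. The ratio equals $2$ on a curve $\Gamma_2$, and it is less than $2$
precisely between $\Gamma_2$ and $\Gamma$. Proposition~\ref{prop-exist} and
Section~\ref{s-dyn} now give the following result.

\begin{thm}[Region II]\label{thm-II}
Let $(\alpha,\beta)$ lie in Region II, and suppose that $k_{*,2}/k_{*,1}$ is not an
integer. There are $\eps_0\ge\eps_1>0$ with the following properties.
\begin{enumerate}[(i)]
\item (Existence) There are two geometrically distinct smooth families of
two-dimensional periodic waves $(\eta_{\eps,i},\phi_{\eps,i})$, $|\eps|<\eps_0$,
$i=1,2$. They vanish at $\eps=0$ and have wavenumbers
$k_{\eps,i}=k_{*,i}+\OO(\eps^2)$.
\item (Transverse instability) Let $0<|\eps|<\eps_1$. The wave
$(\eta_{\eps,2},\phi_{\eps,2})$ is transversely linearly unstable. So is
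$(\eta_{\eps,1},\phi_{\eps,1})$ if $2k_{*,1}>k_{*,2}$, that is, if $(\alpha,\beta)$
lies strictly between $\Gamma_2$ and $\Gamma$.
\item (Dimension-breaking bifurcation) For each of the unstable waves in (ii),
there are $\ell_{\eps,i},\delta_{\eps,i}>0$ and a smooth family of steady solutions
$(\eta_{\eps,i}^\delta,\phi_{\eps,i}^\delta)$, $|\delta|<\delta_{\eps,i}$, which
equals that wave at $\delta=0$. For $\delta\ne0$ these solutions are
three-dimensional and doubly periodic, with wavenumbers $k_{\eps,i}$ in $X$ and
$\ell_{\eps,i}+\OO(\delta^2)$ in $z$.
\end{enumerate}
\end{thm}

\begin{rem}
The wavenumber $k_{\eps,i}$ in (iii) is printed as $k_{*,i}$ in the preprint
version of \cite{HTW}. Our proof does not use the non-resonance assumption for the
second family. It also covers the case $\alpha=1$, $0<\beta<1/3$, where $\D$ has a
single positive root, which is simple and satisfies \eqref{hyp}.
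\end{rem}

\appendix

\section{Bifurcation from a simple eigenvalue}\label{app-CR}

We use the theorem of Crandall and Rabinowitz \cite{CR} in the following form.

\begin{thm}\label{thm-CR}
Let $\X$ and $\Y$ be real Banach spaces, and let $G$ be a smooth map from a
neighborhood of $(0,p_*)\in\X\times\R$ to $\Y$, with $G(0,p)=0$. Suppose that
$P=\dif G[0,p_*]$ is Fredholm of index zero, that $V_*\ne0$ spans its kernel, and
that $\partial_p\dif G[0,p_*]V_*$ is not in its range. Let $\Z$ be a closed
complement of $\R V_*$. Then, near $(0,p_*)$, the zeros of $G$ consist of the line
$V=0$ and a smooth curve
\[
s\mapsto\big(sV_*+sZ(s),\,p(s)\big),\qquad Z(s)\in\Z,\quad Z(0)=0,\quad p(0)=p_* .
\]
If, in addition, a bounded linear involution $\tau$ preserves the zero set of each
$G(\,\cdot\,,p)$ and $\tau V_*=-V_*$, then $p(s)=p_*+\OO(s^2)$.
\end{thm}

For the last assertion, choose $\Z$ invariant under $\tau$. Then $\tau$ maps the
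zero with parameter $s$ to the zero with parameter $-s$, so $p(-s)=p(s)$.

\section{Sign of the coefficient $\boldsymbol r$}\label{app-r}

\begin{prop}\label{prop-r}
For every positive root $k_*$ of $\D$, there is $U_2\in\X^0_+$ of the form
$(a\cos2x,\,h(y)\sin2x)$ for which the number $r$ in \eqref{r} is negative.
\end{prop}

\begin{proof}
Write $k=k_*$, $c_1=\coth k$ and $c_2=\coth2k$. In terms of $v=kY$, $\zeta=k\eta$
and $\varphi=k\phi$, the action of a two-dimensional state is given by
\begin{equation}\label{scaled}
k\A=\Big\langle\int_0^{k+\zeta}e\dif v\Big\rangle
+\frac\alpha k\big\langle\tfrac12\zeta^2\big\rangle
+\beta k\big\langle\sqrt{1+\zeta_x^2}-1\big\rangle,\qquad
e=\tfrac12(\varphi_x^2+\varphi_v^2)-\varphi_x .
\end{equation}
Take $\zeta=s\zeta_1+s^2\zeta_2$ and $\varphi=s\varphi_1+s^2\varphi_2$, where
\[
\zeta_1=\cos x,\quad \zeta_2=-\tfrac14\cos2x,\quad
\varphi_1=\frac{\cosh v}{\sinh k}\sin x,\quad
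\varphi_2=b\,\frac{\cosh2v}{\sinh2k}\sin2x,
\]
and $b$ is chosen below. Substituting $v=y(k+\zeta)$, we get a smooth curve
$U(s)=sU_1+s^2U_2+\OO(s^3)$ in $\X^0_+$, with
\[
U_2=k^{-1}\big(\zeta_2,\ \varphi_2(x,ky)+y\zeta_1\varphi_{1v}(x,ky)\big).
\]
This has the required form. Since $\A_1=0$ and $\A_2(U_1,\cdot\,)=0$, the higher
terms of $U(s)$ do not affect the coefficient of $s^4$ in $\A(U(s))$, and this
coefficient equals $r$. So $kr$ is the coefficient of $s^4$ in \eqref{scaled}.

In $\langle\frac12\zeta^2\rangle$ the coefficient of $s^4$ is $\frac1{64}$. In
$\langle\sqrt{1+\zeta_x^2}\rangle$ it is $\frac1{16}-\frac3{64}=\frac1{64}$ as
well; this is the reason for our choice of $\zeta_2$. The dispersion relation says
that $\alpha/k+\beta k=c_1$, so the last two terms of \eqref{scaled} together
contribute $c_1/64$.

For the first term, write $e=se_1+s^2e_2+s^3e_3+s^4e_4$, where
\[
e_1=-\varphi_{1x},\qquad
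e_2=\frac{\cosh2v+\cos2x}{4\sinh^2k}-\varphi_{2x},\qquad
e_3=\nabla\varphi_1\cdot\nabla\varphi_2,\qquad
e_4=\tfrac12|\nabla\varphi_2|^2
\]
and $\nabla=(\partial_x,\partial_v)$. At $v=k$ we have
\[
\begin{aligned}
e_{1v}&=-\cos x, &
e_2&=\tfrac14(c_1^2+1)+\big(\tfrac14(c_1^2-1)-2bc_2\big)\cos2x,\\
e_{1vv}&=-c_1\cos x,\qquad &
e_{2v}&=c_1-4b\cos2x,\\
&&e_3&=2b\,(c_1c_2\cos x\cos2x+\sin x\sin2x).
\end{aligned}
\]
By Taylor's formula,
\[
\int_0^{k+\zeta}e\dif v=\int_0^ke\dif v
+\big(\zeta e+\tfrac12\zeta^2e_v+\tfrac16\zeta^3e_{vv}\big)\big|_{v=k}+\OO(s^5).
\]
There are six terms of order $s^4$, and their means are
\[
\begin{aligned}
\Big\langle\int_0^ke_4\dif v\Big\rangle&=\tfrac12c_2b^2, &
\langle\zeta_1e_3\rangle&=\tfrac12b(c_1c_2+1), &
\langle\zeta_2e_2\rangle&=\tfrac1{32}(1-c_1^2)+\tfrac14bc_2,\\
\tfrac12\langle\zeta_1^2e_{2v}\rangle&=\tfrac14c_1-\tfrac12b,\quad &
\langle\zeta_1\zeta_2e_{1v}\rangle&=\tfrac1{16}, &
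\tfrac16\langle\zeta_1^3e_{1vv}\rangle&=-\tfrac1{16}c_1 .
\end{aligned}
\]
For the first of these we used Green's formula, which turns it into
$\frac12\langle\varphi_2\varphi_{2v}\rangle$ at $v=k$. Adding all the contributions
gives
\[
64kr=32c_2b^2+16c_2(2c_1+1)b+6+13c_1-2c_1^2 .
\]
Choose $b=-(2c_1+1)/4$. Since $c_1>1$ and $c_2>1$, we obtain
\[
64kr=-2c_2(2c_1+1)^2+6+13c_1-2c_1^2<4+5c_1-10c_1^2<0 .\qedhere
\]
\end{proof}

\end{document}
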